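\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bX}{{\bm X}}
\newcommand{\tX}{\widetilde{\bm X}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\bz}{{\bm z}}
\newcommand{\ba}{{\bm a}}
\newcommand{\uo}{\mathrm{uo}}
\newcommand{\lo}{\mathrm{lo}}
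\newcommand{\PQD}{\mathrm{PQD}}

\title{Orthant orders in multivariate extremes:\\ a proof by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corradini and Strokorb proved that two simple max-stable distributions are
ordered with respect to lower orthants, upper orthants or positive quadrant
dependence (PQD) exactly when their exponent measures are. The difficult case
is that of upper orthants, which they settled using Bernstein functions and the
cone of completely alternating set functions. This note gives a short
elementary proof of their full characterisation. Let $\delta(\bx)$ be the
largest amount, over all margins, by which the upper orthant order fails at the
threshold $\bx$. Writing each of the two vectors as a rescaled maximum of two
independent copies gives $\delta(\bx)\leq 2\delta(2\bx)$. Iterating this
inequality carries any failure of the order into the tail, where it becomes a
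failure for the exponent measures. The argument also bounds the difference
between the survival functions of two models that are not ordered.
\end{abstract}

{\small
\noindent\textit{Keywords}: concordance; exponent measure; lower orthant;
max-stable distribution; positive quadrant dependence; replacement argument;
upper orthant
\smallskip\\
\noindent\textbf{2020 MSC} 60G70; 60E15
}

\section{Introduction}

Stochastic orders make precise what it means for one random vector to be
larger, or more strongly dependent, than another. The general theory and its
uses in risk and reliability are laid out in \citet{ms02} and \citet{ss07}. A
recurring task is to decide an order from the parameters of two models, without
evaluating their distributions.

In multivariate extremes the natural parameter is the exponent measure.
Positive dependence of max-stable laws has been known since \citet{mo83}, and
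comparisons of extremal dependence have been studied by \citet{mr12} and
\citet{li13}, among others. \citet[Theorem~4.1 and Corollary~4.2]{cs24} showed
that the lower orthant, upper orthant and PQD orders between simple max-stable
laws can all be read off from their exponent measures. One implication carries
the weight of their theorem: the upper orthant order passes from the exponent
measures to the distributions.

Their proof of this implication, the only published one that we know, expands
the survival function into an alternating sum. The effect of raising a single
tail dependence coefficient is controlled through Choquet's theorem and the
action of Bernstein functions on completely alternating maps. Two models are
then joined by a chain of such moves in the interior of a convex cone, and a
perturbation argument deals with the boundary of the cone (see their
Appendix~B, in particular Proposition~B.9). This note is concerned with two
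questions.
\begin{itemize}
\itemsep0mm
\item \textit{Does the characterisation follow directly from max-stability?}
(Theorem~\ref{thm:main} and Corollary~\ref{cor:PQD}, proved in
Appendix~\ref{app:proofs})
\item \textit{How far can the upper orthant order fail for the distributions,
given how far it fails for the exponent measures?}
(Proposition~\ref{prop:doubling} and Remark~\ref{rem:bound})
\end{itemize}
A single observation answers both. A simple max-stable vector exceeds $\bx$
with the same probability as the maximum of two independent copies exceeds
$2\bx$. Once one copy is known, the other has to exceed the threshold in the
coordinates that are still missing, and this is again an upper orthant event.
We can therefore move from one model to the other one copy at a time, and each
of the two steps costs at most the defect $\delta(2\bx)$ of the order at the
doubled threshold. So $\delta(\bx)\leq2\delta(2\bx)\leq4\delta(4\bx)\leq\dots$,
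and the limit of this sequence is the defect of the exponent measures.

The ingredients of this argument are classical. Exchanging independent terms
one at a time is the method of \citet{li22}. Combining such an estimate with
scaling is the idea behind Zolotarev's ideal metrics, and probability metrics
were applied to rates of convergence of maxima by \citet{hr89} and
\citet{or91}. Our exchange step is a quantitative form of the known closure of
orthant orders under maxima of independent vectors, cf.~\citet[Sections~6.G
and~9.A]{ss07}. \citet{cs24} use this closure for the H\"usler-Rei{\ss} family,
where ordered Gaussian vectors are available as a starting point.

The closest relative of the theorem outside extremes is due to \citet{bbm08},
who characterise the supermodular and concordance orders of L\'evy processes
through their L\'evy measures; see also \citet{ru08} for the comparison of
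Markov processes through their generators. That work suggests a second route,
by way of a Poisson representation and an interpolation between the two models.
The proof below needs neither. What we add is the inequality
$\delta(\bx)\leq2\delta(2\bx)$ and its use here. The theorem itself belongs to
Corradini and Strokorb, and its routine parts are treated much as in their
paper.

Sections~\ref{sec:extremes} and~\ref{sec:orders} fix the notation for
max-stable laws and for the three orders. Section~\ref{sec:results} states the
characterisation and the doubling inequality. All proofs are collected in
Appendix~\ref{app:proofs}.

\section{Prerequisites from multivariate extremes}
\label{sec:extremes}

Write $[d]=\{1,\dots,d\}$, and let $\vee$ denote the componentwise maximum. A
\emph{simple max-stable} distribution $G$ on $\RR^d$ has unit Fr\'echet margins
and satisfies $G(n\bx)^n=G(\bx)$ for all $n\geq1$. In particular, independent
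vectors $\bX,\bX'\sim G$ take values in $(0,\infty)^d$ and satisfy
\begin{align}\label{eq:stable}
\bX\vee\bX'\overset{d}{=}2\bX.
\end{align}
We use the standard descriptors of $G$, cf.~\citet[Chapter~5]{re87},
\citet{dh84} and \citet{fa19}. The \emph{exponent measure} $\Lambda$ is a
$(-1)$-homogeneous measure concentrated on $[0,\infty)^d\setminus\{{\bm 0}\}$.
A \emph{generator} is a random vector ${\bm Z}$ in $[0,\infty)^d$ with
$\EE Z_i=1$ for all $i$. They are tied to $G$ and to the \emph{stable tail
dependence function} $\ell$ by
\begin{align}\label{eq:rep}
-\log\PP\Big(\max_{i\in[d]}a_iX_i\leq1\Big)
=\Lambda\Big(\Big\{\by:\max_{i\in[d]}a_iy_i>1\Big\}\Big)
=\EE\max_{i\in[d]}a_iZ_i=\ell(\ba)
\end{align}
for $\ba\in[0,\infty)^d$. Thus $\ell$ is finite, continuous and
$1$-homogeneous. The \emph{max-zonoid} $K$ of \citet{mo08} and $\ell$ determine
each other through
\begin{align}\label{eq:zonoid}
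K=\big\{{\bm k}\in[0,\infty)^d:\langle{\bm k},\ba\rangle\leq\ell(\ba)
\text{ for all }\ba\in[0,\infty)^d\big\},
\qquad
\ell(\ba)=\sup_{{\bm k}\in K}\langle{\bm k},\ba\rangle.
\end{align}

For $\bx\in(0,\infty)^d$ and $A\subset[d]$, joint exceedance in the coordinates
$A$ is described by the set
\[
U^A_\bx=\{\by\in\RR^d: y_i>x_i\text{ for all }i\in A\},
\]
so that $U^\emptyset_\bx=\RR^d$. The next lemma is standard; its proof is
included for completeness.

\begin{lemma}[Joint tails]\label{lem:tail}
For $\bx\in(0,\infty)^d$ and $\emptyset\neq A\subset[d]$,
\[
\lim_{t\to\infty}t\,\PP\big(\bX\in U^A_{t\bx}\big)
=\Lambda\big(U^A_\bx\big)=\EE\min_{i\in A}(Z_i/x_i)<\infty.
\]
\end{lemma}

\section{Prerequisites from stochastic orderings}
\label{sec:orders}

The upper and lower orthants with corner $\bz\in\RR^d$ are
\[
U_\bz=\{\by\in\RR^d:y_i>z_i\text{ for all }i\},
\qquad
L_\bz=\{\by\in\RR^d:y_i\leq z_i\text{ for all }i\}.
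\]
An exponent measure has infinite mass near the origin. It is therefore tested
only on those sets $U_\bz$ and $\RR^d\setminus L_\bz$ that stay away from the
origin.

\begin{definition}[Orthant and PQD orders, cf.~\citet{cs24}, Definitions~3.1
and~3.2]\label{def:orders}
For random vectors $\bX\sim G$ and $\tX\sim\widetilde G$, and for exponent
measures $\Lambda$ and $\widetilde\Lambda$, we write
\begin{itemize}
\itemsep0mm
\item $G\leq_\uo\widetilde G$ if $\PP(\bX\in U_\bz)\leq\PP(\tX\in U_\bz)$ for
all $\bz\in\RR^d$;
\item $G\leq_\lo\widetilde G$ if $\PP(\bX\in L_\bz)\geq\PP(\tX\in L_\bz)$ for
all $\bz\in\RR^d$;
\item $\Lambda\leq_\uo\widetilde\Lambda$ if
$\Lambda(U_\bz)\leq\widetilde\Lambda(U_\bz)$ whenever $\max_iz_i>0$;
\item $\Lambda\leq_\lo\widetilde\Lambda$ if
$\Lambda(\RR^d\setminus L_\bz)\leq\widetilde\Lambda(\RR^d\setminus L_\bz)$
whenever $\min_iz_i>0$.
\end{itemize}
In both settings $\leq_\PQD$ means that $\leq_\uo$ and $\geq_\lo$ hold
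together.
\end{definition}

Corners with non-positive coordinates only serve to select margins, as the
following lemma records.

\begin{lemma}[Test sets]\label{lem:test}
Let $\mu$ and $\widetilde\mu$ be two probability measures on $[0,\infty)^d$, or
two exponent measures. Then $\mu\leq_\uo\widetilde\mu$ if and only if
$\mu(U^A_\bx)\leq\widetilde\mu(U^A_\bx)$ for all $\bx\in(0,\infty)^d$ and
$\emptyset\neq A\subset[d]$.
\end{lemma}

\section{Main results}
\label{sec:results}

From now on $\bX\sim G$ and $\tX\sim\widetilde G$ are arbitrary simple
max-stable vectors in $\RR^d$. Their descriptors from
Section~\ref{sec:extremes} are $\Lambda,{\bm Z},\ell,K$ and
$\widetilde\Lambda,\widetilde{\bm Z},\widetilde\ell,\widetilde K$.

\subsection{Characterisation of the orders}

\begin{theorem}[Orthant orders, \citet{cs24}, Theorem~4.1]\label{thm:main}
\mbox{}
\begin{enumerate}[a)]
\item For lower orthants, each of these conditions implies the others:
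\begin{enumerate}[(i)]
\itemsep0mm
\item $G\leq_\lo\widetilde G$;
\item $\Lambda\leq_\lo\widetilde\Lambda$;
\item $\EE\max_{i\in[d]}a_iZ_i\leq\EE\max_{i\in[d]}a_i\widetilde Z_i$ for every
$\ba\in(0,\infty)^d$;
\item $\ell\leq\widetilde\ell$;
\item $K\subset\widetilde K$.
\end{enumerate}
\item For upper orthants, each of these conditions implies the others:
\begin{enumerate}[(i)]
\itemsep0mm
\item $G\leq_\uo\widetilde G$;
\item $\Lambda\leq_\uo\widetilde\Lambda$;
\item $\EE\min_{i\in A}a_iZ_i\leq\EE\min_{i\in A}a_i\widetilde Z_i$ for every
$\ba\in(0,\infty)^d$ and $\emptyset\neq A\subset[d]$.
\end{enumerate}
\item In dimension $d=2$ the relations $G\leq_\PQD\widetilde G$,
$G\leq_\uo\widetilde G$ and $G\geq_\lo\widetilde G$ are equivalent.
\end{enumerate}
\end{theorem}

Parts a) and b) together give the corresponding statement for concordance.

\begin{corollary}[PQD order, \citet{cs24}, Corollary~4.2]\label{cor:PQD}
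In every dimension, $G\leq_\PQD\widetilde G$ is equivalent to
$\Lambda\leq_\PQD\widetilde\Lambda$.
\end{corollary}

\subsection{The doubling inequality}

For $\bx\in(0,\infty)^d$ define the \emph{defects} of the upper orthant order,
for the distributions and for the exponent measures, as
\begin{align*}
\delta(\bx)&=\max_{A\subset[d]}
\Big(\PP\big(\bX\in U^A_\bx\big)-\PP\big(\tX\in U^A_\bx\big)\Big),\\
\delta_\infty(\bx)&=\max_{\emptyset\neq A\subset[d]}
\Big(\Lambda\big(U^A_\bx\big)-\widetilde\Lambda\big(U^A_\bx\big)\Big)_+.
\end{align*}
Both are non-negative, the first because $A=\emptyset$ contributes zero. By
Lemma~\ref{lem:test}, each defect vanishes identically exactly when the
corresponding order holds. The next proposition therefore yields both
directions of (i)$\Leftrightarrow$(ii) in Theorem~\ref{thm:main}~b).

\begin{proposition}[Doubling inequality]\label{prop:doubling}
For all $\bx\in(0,\infty)^d$ we have $\delta(\bx)\leq2\delta(2\bx)$, and hence
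\begin{align}\label{eq:chain}
0\leq\delta(\bx)\leq\lim_{k\to\infty}2^k\delta(2^k\bx)=\delta_\infty(\bx).
\end{align}
\end{proposition}

\begin{remark}\label{rem:bound}
The proposition assumes no order between the models. Applying it in both
directions and using Lemma~\ref{lem:tail}, we get for $\bx\in(0,\infty)^d$
\[
\big|\PP(\bX\in U_\bx)-\PP(\tX\in U_\bx)\big|
\leq\max_{\emptyset\neq A\subset[d]}
\Big|\EE\min_{i\in A}(Z_i/x_i)-\EE\min_{i\in A}(\widetilde Z_i/x_i)\Big|,
\]
with no factor depending on the dimension.
\end{remark}

\begin{example}[All margins are needed]
Take independent unit Fr\'echet variables $F_1,F_2,F_3$, and let
$\bX=(F_1,F_1,F_3)$ and $\tX=(F_1,F_2,F_3)$. Both exponent measures vanish on
every $U_\bx$ with $\bx\in(0,\infty)^3$. Nevertheless, with $\bx=(s,s,s)$ and
$p=1-e^{-1/s}$, we have $\PP(\bX\in U_\bx)=p^2>p^3=\PP(\tX\in U_\bx)$. The
exponent measures detect this gap only through $A=\{1,2\}$, which gives
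$\delta_\infty(\bx)=1/s$. So \eqref{eq:chain} would be false if the defects
involved $A=[d]$ alone.
\end{example}

\appendix
\section{Proofs}
\label{app:proofs}

\subsection{Proofs concerning the main results}

\begin{proof}[Proof of Proposition~\ref{prop:doubling}]
Let $\bX,\bX'\sim G$ and $\tX,\tX'\sim\widetilde G$ be independent. Fix
$A\subset[d]$ and put $U=U^A_{2\bx}$. For any $\by,{\bm w}\in\RR^d$,
\[
\by\vee{\bm w}\in U\quad\iff\quad\by\in U^B_{2\bx},
\qquad\text{where }B=\{i\in A:w_i\leq2x_i\}.
\]
By the definition of $\delta$, this gives
$\PP(\bX\vee{\bm w}\in U)\leq\PP(\tX\vee{\bm w}\in U)+\delta(2\bx)$ for every
${\bm w}$. We use this bound twice, conditioning first on $\bX'$ and then on
$\tX$. Together with \eqref{eq:stable} it yields
\begin{align*}
\PP\big(\bX\in U^A_\bx\big)
&=\PP(\bX\vee\bX'\in U)\\
&\leq\PP(\tX\vee\bX'\in U)+\delta(2\bx)\\
&\leq\PP(\tX\vee\tX'\in U)+2\delta(2\bx)
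=\PP\big(\tX\in U^A_\bx\big)+2\delta(2\bx).
\end{align*}
Maximising over $A$ shows $\delta(\bx)\leq2\delta(2\bx)$. Hence
$2^k\delta(2^k\bx)$ is non-decreasing in $k\geq0$. Its limit is
$\delta_\infty(\bx)$ by Lemma~\ref{lem:tail}, since the maximum runs over
finitely many sets $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
a) Both distribution functions vanish outside $(0,\infty)^d$. For
$\bx\in(0,\infty)^d$ and $a_i=1/x_i$, equation \eqref{eq:rep} reads
\[
-\log G(\bx)=\Lambda(\RR^d\setminus L_\bx)=\EE\max_{i\in[d]}a_iZ_i=\ell(\ba).
\]
So (i)--(iv) express the same inequality, which extends to the boundary of
$[0,\infty)^d$ in (iv) by continuity. The two formulae in \eqref{eq:zonoid}
give (iv)$\Leftrightarrow$(v).

b) By Lemma~\ref{lem:test}, condition (i) says that $\delta\equiv0$ and
condition (ii) says that $\delta_\infty\equiv0$. These are equivalent by
\eqref{eq:chain}. By Lemma~\ref{lem:tail} with $x_i=1/a_i$, condition (iii)
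also says that $\delta_\infty\equiv0$.

c) For singletons $A$, condition b)(iii) always holds with equality. For
$A=\{1,2\}$ we have
$\EE\min(a_1Z_1,a_2Z_2)=a_1+a_2-\EE\max(a_1Z_1,a_2Z_2)$, and likewise for
$\widetilde{\bm Z}$. Thus b)(iii) is a)(iii) with the inequality reversed, and
$G\leq_\uo\widetilde G$ is equivalent to $G\geq_\lo\widetilde G$. The PQD order
is the conjunction of these two relations.
\end{proof}

\subsection{Proofs concerning the prerequisites}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
For $\emptyset\neq I\subset A$ let
$B_I=\{\by:y_i>x_i\text{ for some }i\in I\}$. By \eqref{eq:rep} and
homogeneity, as $t\to\infty$,
\[
t\,\PP(\bX/t\in B_I)=t\big(1-e^{-\Lambda(B_I)/t}\big)
\longrightarrow\Lambda(B_I)=\EE\max_{i\in I}(Z_i/x_i)<\infty.
\]
Multiply by $(-1)^{|I|+1}$ and sum over $I$. The claim follows from the
inclusion--exclusion identity
$\min_{i\in A}u_i=\sum_{\emptyset\neq I\subset A}(-1)^{|I|+1}\max_{i\in I}u_i$,
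applied to $u_i=\mathbf{1}\{y_i>x_i\}$ and to $u_i=Z_i/x_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
All sets may be intersected with $[0,\infty)^d$. Then $U^A_\bx=U_\bz$, where
$z_i=x_i$ for $i\in A$ and $z_i=-1$ otherwise. This shows that the condition is
necessary. Conversely, given $\bz\in\RR^d$, let $A=\{i:z_i\geq0\}$. If $A$ is
empty, then $U_\bz$ has mass one under both probability measures, and it is not
a test set for exponent measures. Otherwise $U_\bz$ is the increasing union of
the sets $U^A_{\bx^{(n)}}$ with $x^{(n)}_i=(z_i)_++1/n$, and
$\mu(U_\bz)\leq\widetilde\mu(U_\bz)$ follows by continuity from below.
\end{proof}

\end{document}
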